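\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Cat}{{\mathbf{Cat}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\dn}{\mathbin{\downarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title{The Ziqqurath of Exact Sequences of Higher Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
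\maketitle

\section{Introduction}

The exact sequences of higher groupoid theory are proved by inverting cells. Kernels and loops, however, make sense for any higher category. The aim of this paper is to determine in what sense they form exact sequences when nothing can be inverted.

\subsection{Summary}

A morphism of pointed groupoids gives a six-term exact sequence of groups and pointed sets \cite{GZ,Brown}. This was lifted to $2$-groupoids in \cite{DKV}, and by Metere \cite{M} to strict $n$-categories with weakly invertible cells; see also \cite{KMV}. Metere calls a triple exact when its comparison with the $h$-kernel is \emph{$h$-surjective}, that is, essentially surjective on cells of each dimension $\le n$. He proves that the iso-classes functor $\pi_0$ and the loop functor $\pi_1$ preserve exactness and commute, and that every morphism has a six-term exact sequence. Iteration gives a tower, the \emph{Ziqqurath}, with one exact row in each dimension. The extension of $\pi_0$ to all transformations between $n$-categories is left open in \cite[\S4.3]{M}.

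Parts of this tower have since been generalized. Buchholtz and Rijke \cite{BR} obtain all the rows for homotopy types, so they remove strictness but keep invertibility. Gepner and Heine \cite[Theorem 4.2.7]{GH2} allow arbitrary $(\infty,\infty)$-categories and obtain the bottom row, a sequence of posets. Heine \cite[Theorem 4.3.5]{H} obtains a sequence of homotopy $1$-categories for fibrations of $(\infty,\infty)$-categories with adjoints.

We prove the whole of Metere's theorem without invertibility, without strictness and without a bound on the dimension. We keep his $h$-kernel and his $\pi_1$, and make two adjustments.

First, $\pi_0$ has to remember an order, as in \cite{GH2}. An \emph{ordered $k$-category} is a $k$-category whose parallel $k$-cells are partially ordered, compatibly with composition. Every $k$-category is one, with the discrete order. We write $\tau_k$ for the reflection onto ordered $k$-categories, and put $\pi_0=\tau_{n-1}$ on ordered $n$-categories.

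Second, exactness has a direction, \emph{past} or \emph{future}. A triple of ordered $k$-categories is exact when every $k$-dimensional diagram in the $h$-kernel lifts through the comparison up to a lax transformation, relative to any part already lifted (Definitions \ref{def:surj} and \ref{def:exact}).

\medskip\noindent
\textsc{Main Result.} \emph{The following hold for strict and for weak higher categories, and for every $n\ge1$.}
\begin{enumerate}\itshape
\item The functors $\pi_0$ and $\pi_1$, from pointed ordered $n$-categories to pointed ordered $(n-1)$-categories, preserve exactness. The second exchanges past and future.
\item They commute.
\item Every morphism $F\colon\B\to\C$ of pointed ordered $n$-categories, with $h$-kernel $\K$, has a canonical exact sequence
\[
\pi_1\K\to\pi_1\B\to\pi_1\C\to\pi_0\K\to\pi_0\B\to\pi_0\C .
\]
\item More generally, let $F$ be any pointed morphism of strict $\omega$-categories or of $(\infty,\infty)$-categories. For every $0\le k\le\infty$ the row
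\begin{equation}\label{eq:row}
\cdots\to\tau_k\Omega^2\C\to\tau_k\Omega\K\to\tau_k\Omega\B\to\tau_k\Omega\C\to\tau_k\K\to\tau_k\B\to\tau_k\C
\end{equation}
is exact at every inner term, in alternating directions.
\end{enumerate}

For groupoids both adjustments disappear, and we recover the theorem of \cite{M} and the sequences of \cite{BR} (Proposition \ref{prop:gpd}). For categories neither can be avoided. Moreover, our notion of exactness is the strongest one that holds in the rows and can be tested on $k$-dimensional diagrams (Theorem \ref{thm:optimal}).

The case $k=0$ of (4) is the subject of \cite{GH2}, and we claim no novelty for it. The untruncated sequence also occurs in \cite{GH2,H}, and a directed fibre sequence of spaces goes back to Grandis \cite{Grandis}. Our definition of exactness is a directed form of the homotopy extension and lifting property \cite[Chapter 10]{May}. Lax deformation retracts of comma objects were used by Ara and Maltsiniotis \cite{AM2,Ara}, and the induction on hom-categories follows \cite{M}. What is added here is the exactness of all the higher rows for arbitrary morphisms, its preservation by $\pi_0$ and $\pi_1$, and its optimality.

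\subsection{Conventions}

A \emph{category} is an object of $\Cat$, which denotes either
\begin{itemize}
\item[(s)] the ordinary category of small strict $\omega$-categories and strict $\omega$-functors, or
\item[(w)] the $\infty$-category of small $(\infty,\infty)$-categories, that is, the limit of the $\infty$-categories of $(\infty,n)$-categories along the core functors.
\end{itemize}
Arrows of $\Cat$ are \emph{morphisms}; inside a category we speak of \emph{cells}. Except in \S\ref{sec:iso}, both settings are treated together. In (w), diagrams and limits are $\infty$-categorical, an equation is a specified homotopy, and ``surjective on objects'' means essentially surjective.

Composition is written from right to left. The index $k$ ranges over $0,1,\dots,\infty$, with $\infty\pm1=\infty$. Surjectivity conditions with index $-1$ are void. Each statement about ``past'' has a mirror image about ``future'', proved by exchanging the two ends of the interval, and we use both.

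\subsection{Synopsis}

Section 2 computes the hom-categories of $h$-pullbacks. Section 3 defines exactness and compares it with the notion for groupoids. Section 4 proves parts (1) and (2) of the Main Result, and Section 5 proves (3) and (4). Section 6 shows that the result is sharp.

\subsection{Case study: dimension one}

For pointed posets $P\xrightarrow{f}Q\xrightarrow{g}R$, exactness will mean
\[
\begin{array}{ll}
\text{past:}& *\le g(y)\iff f(x)\le y\text{ for some }x,\\[2pt]
\text{future:}& g(y)\le *\iff y\le f(x)\text{ for some }x.
\end{array}
\]
Let $F\colon\B\to\C$ be a pointed functor of ordinary categories. The objects of $\K$ are pairs $(u,b)$ with $u\colon *\to Fb$, and the connecting map sends a loop $w$ to $(w,*)$.

If there is an arrow $v\colon b\to*$, then $v$ is an arrow from $(u,b)$ to $(Fv\circ u,*)$. For groupoids this places $(u,b)$ in the image of the connecting map. For categories it only places $(u,b)$ below the image, which is future exactness at $\pi_0\K$. This arrow is natural in $(u,b,v)$, and its naturality is what gives exactness in higher dimensions.

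\section{$h$-Pullbacks and ordered categories}

\subsection{The Gray tensor product}

Let $\one$ be the terminal category, $I=\{0<1\}$, $\partial I=\{0\}\sqcup\{1\}$, and $[2]=\{0<1<2\}=I\sqcup_{\one}I$. We use three known facts. See \cite[Appendices A and B]{AM1} for (s), and \cite{Campion,GH1} for (w).
\begin{itemize}
\item[(G1)] $\Cat$ is complete and cocomplete, and has a biclosed monoidal structure $\otimes$ with unit $\one$. We write $(-)^W$ for the right adjoint of $-\otimes W$. Thus $(\C^{W'})^W=\C^{W\otimes W'}$, and $\C^{(-)}$ turns colimits into limits.
\item[(G2)] The hom-category $\C(c,c')$ is naturally the fibre of $\C^I\to\C^{\partial I}$ over $(c,c')$. As a functor on categories under $\partial I$, it has a left adjoint $S$, the suspension. The $i$-disc is $D^i=S^i\one$, and its boundary is $\partial D^i=S^i\emptyset$.
\item[(G3)] The square $I\otimes I$ is obtained as follows. Glue the paths $(0,0)\to(0,1)\to(1,1)$ and $(0,0)\to(1,0)\to(1,1)$ at their ends to form $\partial(I\otimes I)$. Then attach one $2$-cell, from the first composite to the second.
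\end{itemize}

Let $d_0,d_1\colon\C^I\to\C$ be the evaluations and $e\colon\C\to\C^I$ the constant path. A \emph{$2$-morphism} $F\Rightarrow G\colon\A\to\C$ is a morphism $\alpha\colon\A\to\C^I$ with $d_0\alpha=F$ and $d_1\alpha=G$. Paths are composed by restricting $\C^{[2]}$ to the edge $\{0<2\}$. This defines the morphisms $u\circ-$ and $-\circ u$ between hom-categories, for a $1$-cell $u$. They are identities if $u$ is an identity.

\subsection{The hom-categories of an $h$-pullback}

The \emph{$h$-pullback} of $U\colon\X\to\C$ and $V\colon\Y\to\C$ is
\[
U\dn V=\X\times_{\C}\C^I\times_{\C}\Y .
\]
Its objects are the triples $(x,u,y)$ with $u\colon Ux\to Vy$. In this notation an object $c$ stands for the morphism $\one\to\C$, and a category stands for its identity morphism. For strict $n$-categories these are the lax transformations, compositions and $h$-pullbacks of \cite[Chapter 3]{M}, where formula (b) below is the definition. The formula is also known in (w); we derive it in order to fix the identifications.

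\begin{Lemma}\label{lem:hom}
There are the following natural identifications.
\begin{enumerate}
\item[(a)] The fibre of $\C^{D^2}\to\C^{\partial I}$ over $(c,c')$ is $\C(c,c')^I$. The source, target and degeneracy of $D^2$ induce $d_0,d_1,e$.
\item[(b)] $(U\dn V)\big((x,u,y),(x',u',y')\big)=\big(V(-)\circ u\big)\dn\big(u'\circ U(-)\big)$, the $h$-pullback of
\[
\Y(y,y')\longrightarrow\C(Ux,Vy')\longleftarrow\X(x,x').
\]
\item[(c)] $\C^I(ec,ec')=\C(c,c')^I$. The morphisms induced on hom-categories by $d_0,d_1,e$ become $d_1,d_0,e$ respectively.
\end{enumerate}
\end{Lemma}

\begin{proof}
By ``the category of squares with given sides'' we mean the corresponding pullback of $\C^{I\otimes I}$.

(a) Apply $(-)^I$ to (G2). Then $\C(c,c')^I$ is the category of squares whose sides $I\otimes0$ and $I\otimes1$ are constant at $c$ and $c'$. By (G3), collapsing these sides gives $D^2$, with source $0\otimes I$ and target $1\otimes I$. The morphism $e$ is induced by the only morphism $D^2\to I$ under $\partial I$.

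(c) By (G2), $\C^I(ec,ec')$ is the category of squares whose sides $0\otimes I$ and $1\otimes I$ are constant. Collapsing these gives $D^2$ again, now with source $I\otimes1$ and target $I\otimes0$. The degeneracy is the same as before, so (a) applies.

(b) Let $\T\to\C^{\partial(I\otimes I)}$ be a family of boundaries whose corners $(0,0)$ and $(1,1)$ are constant at $c$ and $c'$. By (G3) and (a),
\begin{equation}\label{eq:square}
\T\times_{\C^{\partial(I\otimes I)}}\C^{I\otimes I}
=\T\times_{\C(c,c')\times\C(c,c')}\C(c,c')^I ,
\end{equation}
where $\T$ is mapped by the composites of the two paths.

For $u\colon a\to b$ and $u'\colon a'\to b'$, the hom-category $\C^I(u,u')$ is the category of squares with sides $0\otimes I=u$ and $1\otimes I=u'$. Take $\T=\C(b,b')\times\C(a,a')$ in \eqref{eq:square}. This gives $\C^I(u,u')=(-\circ u)\dn(u'\circ-)$. The general formula follows, because taking hom-categories preserves limits.
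\end{proof}

\subsection{Ordered $k$-categories}

An \emph{ordered $(-1)$-category} is $\emptyset$ or $\one$, and an \emph{ordered $0$-category} is a poset. For finite $k\ge1$, an \emph{ordered $k$-category} is a category whose hom-categories are ordered $(k-1)$-categories. These are often called $(k,k+1)$-categories. Put $\tau_{-1}\C=\emptyset$ if $\C$ is empty, and $\tau_{-1}\C=\one$ otherwise. The last standard fact we need is the following; see \cite{GH2} for (w).
\begin{itemize}
\item[(T)] Ordered $k$-categories form a reflective subcategory of $\Cat$. The unit $t\colon\C\to\tau_k\C$ is surjective on objects, and it exhibits $(\tau_k\C)(tc,tc')$ as $\tau_{k-1}(\C(c,c'))$.
\end{itemize}
Here $\tau_0\C$ is the poset in which $c\le c'$ means that there is a $1$-cell $c\to c'$. The higher $\tau_k$ are obtained by change of enrichment, since each of them preserves finite products. Every category counts as an ordered $\infty$-category, and $\tau_\infty=\id$.

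\begin{Definition}
A morphism is \emph{$k$-full} if it is surjective on objects and $(k-1)$-full on all hom-categories. It is $\infty$-full if it is $k$-full for all finite $k$.
\end{Definition}

By (G2), being $k$-full is the right lifting property against $\partial D^i\to D^i$ for $i\le k$. By (T) and induction, $t\colon\C\to\tau_k\C$ is $(k+1)$-full.

\begin{Lemma}\label{lem:pb}
\begin{enumerate}
\item[(a)] An $h$-pullback of ordered $k$-categories is an ordered $k$-category.
\item[(b)] Consider a morphism from the cospan $\X\to\C\leftarrow\Y$ to the cospan $\X'\to\C'\leftarrow\Y'$. Suppose that $\X\to\X'$ and $\Y\to\Y'$ are $k$-full and that $\C\to\C'$ is $(k+1)$-full. Then the induced morphism of $h$-pullbacks is $k$-full.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $k$ is finite, and use induction.

(a) For $k=-1$ this is clear. The inductive step is Lemma \ref{lem:hom}(b). For $k=0$ it gives the subposet $\{Ux\le Vy\}$ of $\X\times\Y$.

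(b) Given an object $(x',u',y')$, lift $x'$ and $y'$ to objects $x$ and $y$. Then lift $u'$ to an object of $\C(Ux,Vy)$. On hom-categories, Lemma \ref{lem:hom}(b) gives a morphism of cospans which satisfies the hypothesis for $k-1$.
\end{proof}

\section{Exact sequences of categories}

\subsection{Past and future $k$-surjective morphisms}

A \emph{$k$-pair} is a morphism $j\colon X\to Y$ such that $X$ is obtained from $\emptyset$, and $Y$ from $X$, by a possibly transfinite sequence of cell attachments $\partial D^i\to D^i$ with $i\le k$. A morphism is $k$-full exactly when it has the right lifting property against all $k$-pairs.

A \emph{square} $j\to L$ is a morphism in the arrow category of $\Cat$. Every $L\colon\A\to\N$ factors naturally as
\[
\A\xrightarrow{\ \eta_L\ }L\dn\N\xrightarrow{\ q\ }\N ,
\]
where $\eta_L=(\id,eL)$ and $q$ is induced by $d_1$. This gives a square $(\id,q)\colon\eta_L\to L$.

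\begin{Definition}\label{def:surj}
A \emph{past solution} of a square $j\to L$ is a factorization of it through $(\id,q)\colon\eta_L\to L$. The morphism $L$ is
\begin{itemize}
\item \emph{past $k$-surjective} if every square from a $k$-pair to $L$ has a past solution;
\item a \emph{past retract} if the identity square $L\to L$ has a past solution.
\end{itemize}
The \emph{future} notions are defined with $\N\dn L$ in place of $L\dn\N$.
\end{Definition}

Explicitly, let the square consist of $x\colon X\to\A$ and $y\colon Y\to\N$. A past solution is an extension $z\colon Y\to\A$ of $x$, together with a $2$-morphism $Lz\Rightarrow y$ which is the identity on $X$. A past retract has a retraction $R$ and a $2$-morphism $LR\Rightarrow\id$ which is the identity on $\A$. In the future versions the $2$-morphisms point the other way.

\begin{Lemma}\label{lem:surj}
\begin{enumerate}
\item[(a)] Past retracts and $k$-full morphisms are past $k$-surjective.
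\item[(b)] If every square from a $k$-pair to $L'$ factors through a past $k$-surjective morphism, then $L'$ is past $k$-surjective.
\item[(c)] Let $L\to L'$ be a square whose two components are $k$-full. If $L$ is past $k$-surjective, then so is $L'$. If $L$ is $k$-full, then so is $L'$.
\item[(d)] If $L\colon\A\to\N$ is past $k$-surjective, then every $L_{a,a'}\colon\A(a,a')\to\N(La,La')$ is future $(k-1)$-surjective.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For a retract, compose the given square with the solution of the identity square. For a $k$-full morphism, compose a diagonal $Y\to\A$ with $\eta_L$.

(b) A square $L\to L'$ induces a square $\eta_L\to\eta_{L'}$ over it. So it carries solutions to solutions.

(c) Let $L'\colon\A'\to\N'$, and take a square from a $k$-pair $X\to Y$ to $L'$. Lift $X\to\A'$ to $\A$. Then lift $Y\to\N'$ to $\N$, extending the composite $X\to\A\to\N$. The square now factors through $L$, and both claims follow.

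(d) Let $k\ge1$, and take a square from a $(k-1)$-pair $j$ to $L_{a,a'}$. Since $S$ is a left adjoint, $Sj$ is a $k$-pair. So the transposed square $Sj\to L$ has a past solution. This solution sends the two base points to $\eta_La$ and $\eta_La'$. Transposing back, the original square factors through
\[
\A(a,a')\longrightarrow(L\dn\N)(\eta_La,\eta_La').
\]
By Lemma \ref{lem:hom}(c), the target is $\N(La,La')\dn L_{a,a'}$, and $\eta_L$ and $q$ induce the corresponding morphisms for $L_{a,a'}$. We have therefore found a future solution.
\end{proof}

\begin{Remark}\label{rem:cells}
Let $L$ be past $k$-surjective and $i\le k$. Apply (d) repeatedly, and then use the pair $\emptyset\to\one$. We find that every $i$-cell $m$ between the images of two parallel cells is joined to the image of an $i$-cell $a$ between them. The joining cell is $La\to m$ for even $i$, and $m\to La$ for odd $i$.

The definition asks for more than this, since it makes the choices compatible across a diagram. For instance, a map of posets is past $0$-surjective when every element lies above the image, but it is past $1$-surjective exactly when it is an order embedding with a right adjoint. For necessity, take $X$ to be the set of elements of $\A$, and $Y$ the free category on the vertices $\A\sqcup\N$, with an edge for each inequality between their images in $\N$. For sufficiency, such an embedding is a past retract.
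\end{Remark}

\subsection{Exact sequences}

The \emph{past} and \emph{future $h$-fibres} of $G\colon\B\to\C$ over $c$ are $c\dn G$ and $G\dn c$. If $G$ is pointed, its \emph{$h$-kernel} is $*\dn G$.

\begin{Definition}\label{def:exact}
A \emph{past triple} $(F,\varphi,G)$ consists of $\A\xrightarrow{F}\B\xrightarrow{G}\C$, an object $c$ of $\C$, and a $2$-morphism $\varphi\colon c\Rightarrow GF$ from the constant morphism. It is \emph{$k$-exact} if the comparison
\[
L=(\varphi,F)\colon\A\to c\dn G
\]
is past $k$-surjective. A \emph{future triple} has $\varphi\colon GF\Rightarrow c$. It is $k$-exact if $\A\to G\dn c$ is future $k$-surjective.

A triple of ordered $k$-categories is \emph{exact} if it is $k$-exact.
\end{Definition}

In a pointed triple, $c=*$ and all the data are pointed, with $\C^I$ pointed by $e(*)$. Clearly $k$-exactness implies $(k-1)$-exactness.

\subsection{The case of groupoids}

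Here a \emph{groupoid} is an $n$-groupoid in the sense of \cite[\S4.2]{M} in setting (s), and an $\infty$-groupoid in setting (w). Its hom-categories are groupoids, every $1$-cell has a weak inverse, and composition with a $1$-cell is an equivalence.

Call $L\colon\A\to\N$ \emph{essentially $k$-full} if every object of $\N$ receives a $1$-cell from some $La$, and every $L_{a,a'}$ is essentially $(k-1)$-full. Such morphisms compose, and they include the equivalences. For $n$-groupoids, essentially $n$-full means $h$-surjective in the sense of \cite{M}. For $\infty$-groupoids, essentially $k$-full means bijective on homotopy sets below degree $k$ and surjective in degree $k$, which is the condition of \cite{BR}.

\begin{Proposition}\label{prop:gpd}
Let $\N$ be a groupoid and $k$ finite. For $L\colon\A\to\N$, the conditions past $k$-surjective, future $k$-surjective and essentially $k$-full are equivalent.
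\end{Proposition}

\begin{proof}
Each of the first two implies the third, by Remark \ref{rem:cells} and the existence of weak inverses.

For the converse, let $U\colon\X\to\C$ and $V\colon\Y\to\C$ be morphisms into a groupoid. We show by induction that
\begin{itemize}
\item if $U$ is essentially $k$-full, then $U\dn V\to\Y$ is $k$-full;
\item if $V$ is essentially $k$-full, then $U\dn V\to\X$ is $k$-full.
\end{itemize}
Surjectivity on objects is immediate, using a weak inverse in the second case. In the first case $u'\circ U(-)$ is essentially $(k-1)$-full. By Lemma \ref{lem:hom}(b), the claim on hom-categories is then the second statement for $k-1$. The second case reduces to the first in the same way.

If $L$ is essentially $k$-full, it follows that $L\dn\N\to\N$ and $\N\dn L\to\N$ are $k$-full. Lifting against a $k$-pair gives the required solutions.
\end{proof}

The $h$-fibres of a morphism of groupoids are groupoids. In (s) this is in \cite[\S4.2]{M}. In (w) they are the homotopy fibres, because $e\colon\C\to\C^I$ is an equivalence: it is one on spaces of objects, and hence on spaces of $i$-cells by Lemma \ref{lem:hom}(c) and induction. Finally, on an $n$-groupoid $\tau_{n-1}$ identifies isomorphic $(n-1)$-cells and produces the discrete order. So our $\pi_0$ and our exactness restrict to those of \cite{M}.

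\section{The functors $\pi_0$ and $\pi_1$}

For a pointed category put $\Omega\C=\C(*,*)$, pointed by the identity. On pointed ordered $n$-categories define
\[
\pi_0=\tau_{n-1},\qquad\pi_1=\Omega .
\]
Both take values in pointed ordered $(n-1)$-categories.

\subsection{$\pi_0$ preserves exactness}

By Lemma \ref{lem:pb}(a), $(\tau_k\C)^I$ is an ordered $k$-category. So for a $2$-morphism $\alpha\colon\A\to\C^I$, the composite $t^I\alpha$ extends uniquely to a $2$-morphism $\tau_k\alpha\colon\tau_k\A\to(\tau_k\C)^I$.

\begin{Proposition}\label{prop:pi0}
If $(F,\varphi,G)$ is $k$-exact, then $(\tau_kF,\tau_k\varphi,\tau_kG)$ is $k$-exact, in the same direction. If the comparison of the first triple is $k$-full, then so is that of the second.
\end{Proposition}

\begin{proof}
Take a past triple. By the definition of $\tau_k\varphi$, there is a square from the first comparison to the second, with components
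\[
t\colon\A\to\tau_k\A\qquad\text{and}\qquad c\dn G\to tc\dn\tau_kG .
\]
The units $t$ are $(k+1)$-full, so the second component is $k$-full by Lemma \ref{lem:pb}(b). Now apply Lemma \ref{lem:surj}(c).
\end{proof}

\subsection{$\pi_1$ preserves exactness}

By Lemma \ref{lem:hom}(c), $\Omega(\C^I)=(\Omega\C)^I$ with the ends exchanged. Hence a pointed $\alpha\colon F\Rightarrow G$ induces $\Omega\alpha\colon\Omega G\Rightarrow\Omega F$.

\begin{Proposition}\label{prop:pi1}
If a pointed triple $(F,\varphi,G)$ is $k$-exact, then $(\Omega F,\Omega\varphi,\Omega G)$ is $(k-1)$-exact, in the opposite direction.
\end{Proposition}

\begin{proof}
Take a past triple with comparison $L$. Since $\Omega$ preserves limits, Lemma \ref{lem:hom}(c) gives $\Omega(*\dn G)=\Omega G\dn*$. Under this identification the new comparison is $\Omega L$. It is future $(k-1)$-surjective by Lemma \ref{lem:surj}(d).
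\end{proof}

Part (1) of the Main Result follows, by taking $k=n-1$ in Proposition \ref{prop:pi0} and $k=n$ in Proposition \ref{prop:pi1}. Part (2) is the next statement.

\begin{Proposition}\label{prop:comm}
There is a natural identification $\Omega\tau_k=\tau_{k-1}\Omega$, which respects pointed $2$-morphisms.
\end{Proposition}

\begin{proof}
On categories and morphisms this is (T). Let $\alpha\colon\A\to\C^I$ be pointed. By the naturality in Lemma \ref{lem:hom}(c), both $\Omega\tau_k\alpha$ and $\tau_{k-1}\Omega\alpha$ restrict to $t^I\,\Omega\alpha$ on $\Omega\A$. They therefore agree, by the universal property of $\tau_{k-1}$.
\end{proof}

\section{The fibration sequence and the Ziqqurath}

We first work without a base point. Fix $F\colon\B\to\C$ and an object $c$ of $\C$. Let $\K=c\dn F$, with projection $p\colon\K\to\B$ and canonical $2$-morphism $\varphi\colon c\Rightarrow Fp$. Choose two objects $z=(u,b)$ and $z'=(u',b')$ of $\K$, and put
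\[
\E=\C(c,Fb'),\qquad G=F(-)\circ u\colon\B(b,b')\to\E .
\]

The $2$-morphisms we need all come from maps of posets. For a morphism $H\colon\X\to\Y$ and a morphism $W\to W'$, put
\[
H[W,W']=\X^W\times_{\Y^W}\Y^{W'} .
\]
This is contravariant in the pair $(W,W')$, and $H[W,W']^I=H[I\otimes W,I\otimes W']$.

Suppose that $W\subseteq W'$ are posets, and that $h\colon I\times W'\to W'$ is monotone with $h(I\times W)\subseteq W$. The two projections give a natural morphism $I\otimes W'\to I\times W'$. Through it, $h$ induces a $2$-morphism
\[
h^*\colon h(0,-)^*\Rightarrow h(1,-)^*
\]
between endomorphisms of $H[W,W']$. The morphisms from any category to a poset form a set. Hence in (w) the equations between monotone maps used below carry all their coherences.

\subsection{The connecting morphism $\nabla$}

By (G2), the pullback of $p$ along $b'\colon\one\to\B$ is $\E$. Let $\nabla\colon\E\to\K$ be the resulting morphism, $w\mapsto(w,b')$. Then $p\nabla$ is constant at $b'$, so $(\nabla,\id,p)$ is a future triple.

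\begin{Proposition}\label{prop:nabla}
The comparison $L\colon\E\to p\dn b'$ is a future retract.
\end{Proposition}

\begin{proof}
We have $p\dn b'=\one\times_\C\C^I\times_\C\B^I\times_\B\one$. Thus $p\dn b'$ and $\E$ are the fibres over $(c,b')$ of
\[
F\big[\{1<2\},[2]\big]\to\C\times\B
\qquad\text{and}\qquad
F\big[\{2\},\{0<2\}\big]\to\C\times\B ,
\]
where both morphisms evaluate at $0$ and at $2$.

Let $i\colon\{0<2\}\to[2]$ be the inclusion, and $\rho$ its retraction with $\rho(1)=2$. Both are maps of pairs and fix $0$ and $2$. Then $L=\rho^*$, and $R=i^*$ satisfies $RL=\id$. Define
\[
h(0,m)=m,\qquad h(1,m)=i\rho(m).
\]
This is monotone, because $m\le i\rho(m)$. It preserves $\{1<2\}$ and is constant on $I\times\{0\}$ and on $I\times\{2\}$. So it induces $h^*\colon\id\Rightarrow LR$ on the fibre $p\dn b'$. Finally $\rho h(s,m)=\rho(m)$, so the restriction of $h^*$ along $L$ is the identity.
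\end{proof}

\subsection{The connecting $2$-morphism $\sigma$}

\begin{Proposition}\label{prop:sigma}
There is a canonical identification $z\dn\nabla=G\dn\E$ over $\E$. The morphism
\[
\eta_G\colon\B(b,b')\to G\dn\E=z\dn\nabla
\]
is therefore the comparison of a past triple $(G,\sigma,\nabla)$, with $\sigma\colon z\Rightarrow\nabla G$. It is a past retract.
\end{Proposition}

\begin{proof}
Since $(-)^I$ preserves limits,
\[
\K^I=\one\times_{\C^I}\C^{I\otimes I}\times_{\C^I}\B^I .
\]
This is the category of paths $\beta$ in $\B$, together with a square in $\C$ whose side $I\otimes0$ is constant at $c$ and whose side $I\otimes1$ is $F\beta$.

In $z\dn\nabla=\one\times_\K\K^I\times_\K\E$ we require moreover that $\beta$ run from $b$ to $b'$, that the side $0\otimes I$ be $u$, and that the side $1\otimes I$ be the given $w$ in $\E$. So $z\dn\nabla$ is the left-hand side of \eqref{eq:square} for $\T=\B(b,b')\times\E$. The composites of the two paths are $F\beta\circ u=G\beta$ and $w\circ1_c=w$. Hence the right-hand side is $G\dn\E$.

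For the last claim, note that $G\dn\E=G[\{0\},I]$ and $\B(b,b')=G[\{0\},\{0\}]$. The map $I\to\{0\}$ induces $\eta_G$, and the inclusion of $0$ induces a retraction $R$. The map $h(s,m)=\min(s,m)$ preserves $\{0\}$ and induces $\eta_GR\Rightarrow\id$. Its composite with $I\to\{0\}$ is constant, so this $2$-morphism restricts to the identity along $\eta_G$.
\end{proof}

\subsection{The fibration sequence of $F$}

\begin{Theorem}\label{thm:fib}
The sequence
\[
\K(z,z')\to\B(b,b')\xrightarrow{\ G\ }\C(c,Fb')\xrightarrow{\ \nabla\ }\K\xrightarrow{\ p\ }\B\xrightarrow{\ F\ }\C
\]
is $\infty$-exact at its four inner terms. From right to left, the triples are past over $c$, future over $b'$, past over $z$, and future over $u'$.
\end{Theorem}

\begin{proof}
At $\B$ the comparison is the identity. At $\B(b,b')$ it is the identification $\K(z,z')=G\dn u'$ of Lemma \ref{lem:hom}(b). At the other two terms it is a retract, by Propositions \ref{prop:nabla} and \ref{prop:sigma}. Lemma \ref{lem:surj}(a) applies in each case.
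\end{proof}

\subsection{The Ziqqurath of a pointed morphism}

\begin{Theorem}\label{thm:ziq}
Let $F\colon\B\to\C$ be a morphism of pointed categories, with $h$-kernel $\K$. For every $0\le k\le\infty$ the row \eqref{eq:row} is exact at each inner term. The triple at $\tau_k\B$ is past, and the directions alternate. At the terms $\tau_k\Omega^i\B$ the comparison is even $k$-full.
\end{Theorem}

\begin{proof}
Take $c=*$ and $z=z'=(1_*,*)$ in Theorem \ref{thm:fib}. Then $\E=\Omega\C$ and $G=\Omega F$. We obtain three pointed $\infty$-exact triples,
\[
(p,\varphi,F),\qquad(\nabla,\id,p),\qquad(\Omega F,\sigma,\nabla),
\]
which are past, future and past respectively.

By Proposition \ref{prop:pi1}, their images under $\Omega^i$ are $\infty$-exact, with the directions reversed $i$ times. These images are the triples at $\Omega^i\B$, $\Omega^i\K$ and $\Omega^{i+1}\C$, and the comparison at $\Omega^i\B$ is invertible. This proves the theorem for $k=\infty$. Proposition \ref{prop:pi0} gives it for every $k$.
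\end{proof}

This is part (4) of the Main Result. Now let $\B$ and $\C$ be ordered $n$-categories. Then so is $\K$, by Lemma \ref{lem:pb}(a), and $\tau_{n-1}\Omega=\pi_1$ on all three. The last six terms of row $n-1$ therefore give part (3), with connecting morphism $\tau_{n-1}\nabla$ and connecting $2$-morphism $\tau_{n-1}\sigma$.

The rows fit together as in \cite{M}. Applying $\pi_0$ to row $k+1$ gives row $k$. By Proposition \ref{prop:comm}, applying $\pi_1$ gives row $k$ without its last three terms. Starting from $\K\to\B\to\C$ in dimension $n$, repeated application produces the last $3(n-k+1)$ terms of row $k$. Composition of loops makes the terms $\tau_k\Omega^i$ into monoids for $i\ge1$. The bottom row ends in three pointed posets, preceded by three ordered monoids. Its other terms are ordered commutative monoids, by the Eckmann--Hilton argument.

\begin{Remark}
The base points need not be loops. In Theorem \ref{thm:fib}, $\K(z,z')$ is the future $h$-fibre of $G$. Choose two of its objects and apply the mirror image of the theorem to $G$; this continues the sequence by three terms. So any choice of successive pairs of parallel cells in $\K$ gives an $\infty$-exact sequence. All its truncations are exact, by Proposition \ref{prop:pi0}.
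\end{Remark}

\subsection{Iso-classes}\label{sec:iso}

In setting (w), let $\iota_k\C$ be the largest $(\infty,k)$-category in $\C$. Then $\mathrm{Ho}_k\C=\tau_k\iota_k\C$ is the homotopy $k$-category, whose top cells are iso-classes. This functor does not act on all $2$-morphisms, so the first term of a triple may have to be cut down. Heine \cite{H} makes such a restriction for $k=1$. His exactness conditions differ from ours, and we do not claim that the next statement contains his.

\begin{Corollary}
For every pointed $F\colon\B\to\C$ and every finite $k\ge1$, the following triples are exact:
\begin{align*}
\mathrm{Ho}_k(*\dn\iota_kF)&\to\mathrm{Ho}_k\B\to\mathrm{Ho}_k\C &&\text{(past)},\\
\mathrm{Ho}_k\Omega\C&\to\mathrm{Ho}_k\K\to\mathrm{Ho}_k\B &&\text{(future)},\\
\mathrm{Ho}_k(\iota_{k-1}\Omega\B)&\to\mathrm{Ho}_k\Omega\C\to\mathrm{Ho}_k\K &&\text{(past)}.
\end{align*}
\end{Corollary}

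\begin{proof}
The first triple lies in row $k$ for $\iota_kF$. Let $F'\colon\iota_k\B\to\iota_{k+1}\C$ be the restriction of $F$, and $\K'$ its $h$-kernel. Since $\Omega\iota_j=\iota_{j-1}\Omega$, the other two triples lie in row $k$ for $F'$, provided that $\K'=\iota_k\K$.

If $T$ is an $(\infty,k)$-category, then $T\otimes I$ is an $(\infty,k+1)$-category; see \cite{Campion,H}. So $\K'$ and $\K$ receive the same morphisms from $T$. It remains to see that $\K'$ is an $(\infty,k)$-category.

In fact an $h$-pullback of two $(\infty,j)$-categories $\X,\Y$ over an $(\infty,j+1)$-category is an $(\infty,j)$-category. Lemma \ref{lem:hom}(b) reduces this to $j=0$. In that case every cell lies in a fibre of the projection to the $\infty$-groupoid $\X\times\Y$. These fibres are $\infty$-groupoids by (G2).
\end{proof}

\section{Sharpness}

\subsection{The order cannot be dropped}

The use of connected components in place of iso-classes is raised in \cite[\S4.3]{M}. With the same $h$-kernels, no set-valued functor can serve for the bottom row.

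\begin{Proposition}
Let $n\ge1$, and let $\pi$ be a functor from $n$-categories to posets which is the identity on sets. Suppose that for every pointed $F\colon\B\to\C$, with $h$-kernel $\K$, the image of $\pi\K\to\pi\B$ is $\{b:*\le\pi F(b)\}$. Then for objects $c,c'$ of any $\C$,
\[
\pi(c)\le\pi(c')\iff\text{there is a $1$-cell }c\to c' .
\]
Thus $\tau_0\C$ embeds in $\pi\C$. In particular $\pi I$ is not discrete.
\end{Proposition}

\begin{proof}
Point $\C$ at $c$, and let $F\colon\{*,x\}\to\C$ send $x$ to $c'$. If there is a $1$-cell $c\to c'$, then $\K\to\{*,x\}$ has a section, so $x$ lies in the image of $\pi\K$. If there is none, this morphism factors through $\{*\}$, so $x$ does not lie in the image.
\end{proof}

\subsection{The direction cannot be dropped}

Point $[2]$ at $1$ and take $F\colon[2]\to\one$. In every row, the triple at $\K$ is $\one\to[2]\xrightarrow{\id}[2]$. The past and future $h$-fibres of the identity are $\{1<2\}$ and $\{0<1\}$. Neither comparison is essentially surjective. So the Main Result is false, already for posets, if exactness is defined by the $h$-surjectivity of \cite{M}.

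\subsection{The notion of exactness cannot be strengthened}

Row $k$ need not be $(k+1)$-exact, even for groupoids. Let $\C$ be the $(k+1)$-fold delooping of the integers and $\B=\one$. Then $\K$ is the $k$-fold delooping, and the comparison at $\tau_k\B$ is $\K\to\one$. This is not essentially $(k+1)$-full.

One could still hope for a stronger condition in dimensions $\le k$. Call a class of pointed morphisms of ordered $k$-categories \emph{local} if it contains $L$ whenever every square from a $k$-pair to $L$ factors through a member of the class. Any class defined by asking that squares from specified $k$-pairs have diagonals, whether strictly, up to equivalence or up to $2$-morphisms, is local.

\begin{Theorem}\label{thm:optimal}
The past $k$-surjective morphisms form the smallest local class which contains the comparisons of all past triples in the rows \eqref{eq:row} with index $k$.

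More precisely, for every pointed morphism $L\colon\A\to\N$ of ordered $k$-categories there is such a comparison $L'$ with the following property: $L$ is past $k$-surjective if and only if every square from a $k$-pair to $L$ factors through $L'$.
\end{Theorem}

\begin{proof}
The class of past $k$-surjective morphisms is local by Lemma \ref{lem:surj}(b), and it contains the comparisons by Theorem \ref{thm:ziq}. It remains to construct $L'$ and to prove the ``only if'' part.

Let $M\A=\coprod_{m\ge0}\A^m$ be the free monoid on $\A$ for the cartesian product. It is an ordered $k$-category. The morphism $L$ is a retract of $ML$ in the arrow category: include the summand $m=1$, and retract by sending the other summands to the base point.

Let $F\colon\B\to\C$ be the delooping of $ML$, so that $\Omega F=ML$. Let
\[
L'\colon M\A\to*\dn\tau_k\nabla
\]
be the comparison at $\tau_k\Omega\C=M\N$ in row $k$ for $F$. By Proposition \ref{prop:sigma}, $L'$ is the composite
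\[
M\A\xrightarrow{\ \eta_{ML}\ }ML\dn M\N=*\dn\nabla\longrightarrow*\dn\tau_k\nabla ,
\]
and the last morphism lies over $M\N$. We obtain squares
\[
\eta_L\longrightarrow\eta_{ML}\longrightarrow L'\longrightarrow ML\longrightarrow L ,
\]
whose composite is $(\id,q)\colon\eta_L\to L$.

If $L$ is past $k$-surjective, every square from a $k$-pair to $L$ factors through this composite. It therefore factors through $L'$.
\end{proof}

Theorem \ref{thm:optimal} concerns one triple at a time. We do not characterize the long sequences, with their monoid structures, which occur as entire rows.

\begin{thebibliography}{DKV}

\bibitem[Ar]{Ara} D.~Ara, \emph{A Quillen Theorem B for strict $\infty$-categories}, arXiv:1808.02650.

\bibitem[AM1]{AM1} D.~Ara and G.~Maltsiniotis, \emph{Joint et tranches pour les $\infty$-cat\'egories strictes}, arXiv:1607.00668.

\bibitem[AM2]{AM2} D.~Ara and G.~Maltsiniotis, \emph{Un th\'eor\`eme A de Quillen pour les $\infty$-cat\'egories strictes II}, arXiv:1804.03241.

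\bibitem[Br]{Brown} R.~Brown, \emph{Fibrations of groupoids}, J. Algebra 15 (1970).

\bibitem[BR]{BR} U.~Buchholtz and E.~Rijke, \emph{The long exact sequence of homotopy $n$-groups}, Math. Structures Comput. Sci. 33 (2023).

\bibitem[Ca]{Campion} T.~Campion, \emph{The Gray tensor product of $(\infty,n)$-categories}, arXiv:2311.00205.

\bibitem[DKV]{DKV} J.~W.~Duskin, R.~W.~Kieboom and E.~M.~Vitale, \emph{Morphisms of $2$-groupoids and low-dimensional cohomology of crossed modules}, Fields Inst. Commun. 43 (2004).

\bibitem[GZ]{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of Fractions and Homotopy Theory}, Springer, 1967.

\bibitem[GH1]{GH1} D.~Gepner and H.~Heine, \emph{Oriented category theory}, arXiv:2510.10504.

\bibitem[GH2]{GH2} D.~Gepner and H.~Heine, \emph{Homotopy posets, Postnikov towers, and hypercompletions of $\infty$-categories}, arXiv:2603.09903.

\bibitem[Gr]{Grandis} M.~Grandis, \emph{Directed homotopy theory, II. Homotopy constructs}, Theory Appl. Categ. 10 (2002), 369--391.

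\bibitem[He]{H} H.~Heine, \emph{Stable homotopy theory of higher categories with adjoints}, arXiv:2610.35861.

\bibitem[KMV]{KMV} S.~Kasangian, G.~Metere and E.~M.~Vitale, \emph{The ziqqurath of exact sequences of $n$-groupoids}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 52 (2011).

\bibitem[Ma]{May} J.~P.~May, \emph{A Concise Course in Algebraic Topology}, University of Chicago Press, 1999.

\bibitem[Me]{M} G.~Metere, \emph{The Ziqqurath of exact sequences of $n$-groupoids}, Ph.D. thesis, Universit\`a degli Studi di Milano, arXiv:0802.0800.

\end{thebibliography}

\end{document}
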